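# The equivariant Kazdan–Warner problem for proper Lie group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie group act properly and non-transitively on a connected manifold of dimension at least two. We determine which invariant functions are scalar curvatures of invariant metrics. If the orbit space is compact, the answer is one of six explicit sets. Three are the Kazdan–Warner classes, and we identify exactly the actions that give the other three. If the orbit space is noncompact, every invariant function occurs.

## 1. Introduction

Throughout, a Lie group $G$ acts smoothly, properly and non-transitively on a connected manifold $M$ without boundary, of dimension $n\ge2$. The group may be disconnected, discrete or noncompact. Write $\pi:M\to X=M/G$ for the orbit map and $C^\infty_G$ for the smooth invariant functions. The problem is to determine
$$\mathcal S=\{\operatorname{scal}_g:\ g\text{ a smooth $G$-invariant Riemannian metric}\}\subset C^\infty_G .$$

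### Known results

For $G$ trivial, $M$ closed and $n\ge3$, the Kazdan–Warner trichotomy [KW3, KW4] says that $\mathcal S$ is one of
$$\mathcal P=C^\infty_G,\qquad \mathcal Z=\{0\}\cup\{f:\min f<0\},\qquad \mathcal N=\{f:\min f<0\}.$$
Kazdan and Warner also settled closed surfaces [KW1, KW3]. They showed that every function occurs on a noncompact manifold diffeomorphic to an open subset of a compact manifold; see [KW2, KW3] and the summary in [N, Appendix D.1.4].

The sign of the scalar curvature of invariant metrics was studied by Lawson–Yau [LY], Bérard-Bergery [BB] and Wiemeler [W], among others. The best classification of $\mathcal S$ known to me is that of Cavenaghi, do Ó and Sperança [CdS, Theorem 1.3]. They assume that $M$ is closed, $n\geq3$, $G$ is compact and connected, and **no orbit is zero-dimensional**. They obtain the trichotomy unless the action has cohomogeneity one and isotropy irreducible principal orbits. In that "totally $G$-positive" case, their theorem gives only the inclusions
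$$\{\text{positive constants}\}\subset\mathcal S\subset\{f:\max f>0\}.$$

### Results

For compact $X$, define three more subsets of $C^\infty_G$. The last is used only when $X$ is an interval.
$$\begin{aligned}
\mathcal P_+&=\{f:\max f>0\},\\
\mathcal Z_0&=\{0\}\cup\{f:\min f<0<\max f\},\\
\mathcal R&=\{\text{positive constants}\}\cup\{f:\ f_+=\max(f,0)\text{ is not monotone on }X\}.
\end{aligned}$$
Here "monotone" means nonincreasing or nondecreasing.

For $n\ge3$, call the action *warped* if its principal orbits $P=G/H$ are hypersurfaces and $H$ acts irreducibly on $\mathfrak g/\mathfrak h$. Then $P$ has an invariant metric $g_P$, unique up to scale. Let $\rho$ be its constant scalar curvature; the sign of $\rho$ depends only on the action. A *pole* is a zero-dimensional orbit of a warped action. There are at most two poles, and a pole forces $\rho>0$.

**Theorem A.** *Suppose that $X$ is compact.*

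1. *Let $n\ge3$ and let the action be not warped. If there is an invariant metric of positive scalar curvature, then $\mathcal S=\mathcal P$. If there is none, but there is an invariant scalar-flat metric, then $\mathcal S=\mathcal Z$. Otherwise $\mathcal S=\mathcal N$.*

2. *Let $n\ge3$ and let the action be warped. Then $\mathcal S$ is as follows.*

   | Action | $\mathcal S$ |
   |---|---|
   | two poles (then $M=S^n$) | $\mathcal R$ |
   | $\rho>0$ and at most one pole | $\mathcal P_+$ |
   | $\rho=0$ and $G$ unimodular | $\mathcal Z_0$ |
   | $\rho<0$, or $\rho=0$ and $G$ not unimodular | $\mathcal N$ |

3. *Let $n=2$. There is an invariant metric of constant curvature $\kappa\in\{-1,0,1\}$, and $\kappa$ depends only on the action. Then $\mathcal S=\mathcal N,\mathcal Z_0,\mathcal P_+$ respectively, with one exception. If the action is conjugate to one on $S^2$ through $SO(2)$ or $O(2)$ fixing the north and south poles, then $\mathcal S=\mathcal R$.*

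**Theorem B.** *If $X$ is noncompact, then $\mathcal S=C^\infty_G$.*

Theorem A allows fixed points, disconnected groups, noncompact groups and manifolds, and surfaces, all of which are excluded in [CdS]. It also determines $\mathcal S$ exactly in every case where the trichotomy fails. The classes $\mathcal R$ and $\mathcal Z_0$ do not occur under the hypotheses of [CdS]. Even for trivial $G$, Theorem B removes the embedding hypothesis of Kazdan and Warner.

As in the classical theorems, Theorem A(1) does not decide whether positive scalar curvature exists, and the metrics in Theorem B need not be complete.

**Examples.** Let $n\geq 3$.

- $SO(n)$ acting on $S^n$ gives $\mathcal R$. On $\mathbb{RP}^n$ or $S^1\times S^{n-1}$ it gives $\mathcal P_+$.
- The group generated by translations and signed coordinate permutations of $T^{n-1}$, acting on $S^1\times T^{n-1}$, gives $\mathcal Z_0$. So all six classes occur for compact groups in every dimension $n\ge3$.
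- An effective action of a compact group with non-abelian Lie algebra on a closed manifold preserves a metric of positive scalar curvature ([LY], in the form proved in [CSS]). If such an action is not warped, it gives $\mathcal P$, whether or not it has fixed points.
- Smooth compact toric varieties have torus-invariant metrics of positive scalar curvature [W]. So in complex dimension at least two, every invariant function on them is the scalar curvature of an invariant Riemannian metric.

**Sources of the method.** Combining the inverse function theorem in $L^p$ with rearrangement by diffeomorphisms is due to Kazdan and Warner, as is the use of the first eigenvalue of the conformal Laplacian. The first of these was made equivariant in [CdS]. Lemma 4.1 of that paper, applied there only outside the totally $G$-positive case, suggests the answer $\mathcal P_+$ under its hypotheses. Its conclusion fails for $SO(n)$ on $S^n$, so we must treat degenerate linearizations directly. We use a degree argument in the spirit of Gluck's work on prescribed curvature [Gl].

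The oscillation in Lemma 7 extends [CdS, Lemma 3.11]. The condition defining $\mathcal R$ is the obstruction of Chen and Li [CL1] in the Nirenberg problem. They proved it sufficient for that pointwise conformal problem under a flatness assumption [CL2]. For the present problem we prove sufficiency with no assumption on $f$. The proofs do not use the results of [CdS] or the solution of the Yamabe problem.

## 2. Two tools

We use the following standard facts about proper actions [DK, Chapter 2; AB, Chapter 3].

- Invariant metrics exist, isotropy groups are compact, and orbits are closed submanifolds.
- $X$ is Hausdorff, second countable, locally compact and locally connected.
- The principal orbits form an open set of full measure, on which $\pi$ is a submersion onto a manifold $X^*$ of dimension $k\ge1$. Each has an invariant neighbourhood $\mathbb R^k\times G/H$.
- Every connected open subset of $X$ meets $X^*$ in a connected set.

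An invariant vector field supported over a compact subset of $X$ is complete. If $X$ is compact, invariant metrics are complete and continuous invariant functions attain their extrema. Pulling back and rescaling metrics gives
$$f\in\mathcal S\iff t\,f\circ\theta\in\mathcal S \tag{1}$$
for every $t>0$ and every equivariant diffeomorphism $\theta$.

Fix $p>n$, and let $\Delta=\operatorname{div}\nabla$. By elliptic regularity [GT], a $W^{2,p}_{\rm loc}$ solution of $\Delta u=\Phi(x,u,\nabla u)$ with $\Phi$ smooth is smooth. We use this without further comment.

**Lemma 1 (concentration).** *Let $V\subset U$ be invariant open sets such that $\pi(V)$ meets every component of $\pi(U)$. Let $\nu$ be an absolutely continuous measure on $M$ with $\nu(U)<\infty$, and let $\varepsilon>0$. There is an invariant vector field, supported over a compact subset of $\pi(U)$, whose time-one map $\theta$ satisfies*
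$$\nu\big(U\setminus\theta^{-1}(V)\big)<\varepsilon .$$

*Proof.* Finitely many components of $\pi(U)$ carry all but $\varepsilon/2$ of the measure, and they can be treated separately. So assume that $\pi(U)$ is connected. Then $U^*=\pi(U)\cap X^*$ is a connected manifold. The measure $\pi_*(\nu|_U)$ is concentrated on $U^*$ and is absolutely continuous there.

Choose a complete metric on $U^*$ and a point $y\in\pi(V)\cap U^*$. The cut locus of $y$ is a null set, and $\exp_y$ identifies its complement with an open star-shaped set $D\subset T_yU^*$. Choose a compact star-shaped $C\subset D$ whose complement has measure less than $\varepsilon$. Choose $\chi\in C_c^\infty(D)$ equal to $1$ on $C$. For large $T$, the time-one map of the field $z\mapsto-T\chi(z)z$ sends $C$ into $\pi(V)$. Lift this field horizontally with respect to an invariant metric, and extend it by zero. ∎

**Lemma 2 (resolvent).** *Fix an invariant metric. There is a linear map $J$ from bounded invariant measurable functions to bounded invariant $W^{2,p}_{\rm loc}$ functions such that $(1-\Delta)Jh=h$. If $C\subset X$ is compact and $B\Subset M$ is open with $\pi(B)\supset C$, then*
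$$\sup_M|Jh|\le c(B,C)\,\|h\|_{L^p(B)}$$
*for all such $h$ vanishing outside $\pi^{-1}(C)$.*

*Proof.* Exhaust $M$ by smooth relatively compact domains $D_i$, with $D_i=M$ if $M$ is compact. Solve $(1-\Delta)v_i=h$ in $D_i$ with zero boundary values. For $h\ge0$ the maximum principle gives $0\le v_i\le v_{i+1}\le\sup h$. The limit $Jh$ is the least nonnegative solution on $M$, so it is invariant. Extend $J$ by linearity.

It suffices to prove the estimate for $h\ge0$. Each $v_i$ is subharmonic off $\pi^{-1}(C)$. Hence
$$\sup_MJh=\sup_{\pi^{-1}(C)}Jh=\max_{\overline B}Jh .$$
If the estimate fails, there are $h_j\ge0$ with $\sup Jh_j=1$ and $h_j\to0$ in $L^p(B)$. Every compact subset of $\pi^{-1}(C)$ is covered by finitely many translates of $B$, so $h_j\to0$ in $L^p_{\rm loc}(M)$. By interior estimates, a subsequence of $Jh_j$ converges locally uniformly to a solution of $\Delta v=v$. This solution attains its maximum value $1$ on $\overline B$, which is impossible. ∎

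## 3. Perturbing metrics of constant scalar curvature

**In Sections 3–7, $X$ is compact.** Fix an open $B\Subset M$ with $\pi(B)=X$. Let $\mathbf L$ and $\mathbf W$ be the spaces of invariant $L^p_{\rm loc}$ and $W^{2,p}_{\rm loc}$ functions, with norms taken over $B$. Finitely many translates of $B$ cover any compact set. So these are Banach spaces, independent of the invariant metric, and $\mathbf W$ embeds compactly in the invariant $C^1$ functions.

The operator $1-\Delta:\mathbf W\to\mathbf L$ is injective by the maximum principle. It is surjective by Lemma 2, interior estimates and the density of bounded functions. Consequently $\Delta+b:\mathbf W\to\mathbf L$ is Fredholm of index zero for every $b\in C^\infty_G$.

In this section $g$ is invariant and $\operatorname{scal}_g\equiv c$. The scalar curvature of $e^{2u}g$ is
$$T(u)=e^{-2u}\big(c-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2\big).$$
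The map $T:\mathbf W\to\mathbf L$ is smooth, and $DT(0)=-2A$, where
$$A=(n-1)\Delta+c:\mathbf W\to\mathbf L .$$

**Lemma 3.** *For $u\in C_G^\infty$, the function $T(u)$ lies in $\mathcal P_+$, $\mathcal Z_0$ or $\mathcal N$ according as $c>0$, $c=0$ or $c<0$.*

*Proof.* For $c>0$, evaluate at a maximum of $u$. For $c<0$, evaluate at a minimum. If $c=0$ and $T(u)$ does not change sign, the strong maximum principle shows that $u$ is constant. ∎

**Proposition 4.** *Let $f\in C^\infty_G$. Each of the following conditions implies $f\in\mathcal S$.*

(a) *$\ker A=0$, and $cf>0$ somewhere.*

(b) *$c=0$, and $f$ changes sign.*

(c) *$M$ is compact, $\zeta_1,\dots,\zeta_d$ is a basis of $\ker A$, and there are disjoint invariant open sets $U_0,\dots,U_d$ with the following properties.*

- *Their union has full measure, and each $\pi(U_i)$ is connected.*
- *The matrix $\big(\int_{U_i}\zeta_j\big)_{1\le i,j\le d}$ is invertible.*
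- *Each $U_i$ contains a point $x_i$ with $f(x_i)=c$ and $df(x_i)\ne0$.*

*Proof.* Let $\mathbf W'$ be a closed complement of $\ker A$, and let $E\subset\mathbf L$ be a complement of the range of $A$. The map $(u,e)\mapsto T(u)+e$ is a local diffeomorphism $\mathbf W'\times E\to\mathbf L$ at the origin. Let $\beta$ be the $E$-component of its inverse. It is smooth near $c\in\mathbf L$, and $\beta(c+e)=e$ for small $e\in E$. Moreover,
$$h\text{ smooth and }\beta(h)=0\ \Longrightarrow\ h\in\mathcal S. \tag{2}$$
Below, Lemma 1 is applied with $\nu=\operatorname{vol}|_B$.

(a) Here $E=0$. By (1) we may assume that $f$ takes the value $c$. Lemma 1 with $U=M$ and $V=\{|f-c|<\varepsilon\}$ makes $f\circ\theta$ arbitrarily close to $c$ in $\mathbf L$. Apply (2) and (1).

(b) By the maximum principle, $\ker A$ consists of the constants and $1$ is not in the range of $A$. So take $E=\mathbb R$. The continuous functional $\beta'=D\beta(0)$ satisfies $\beta'(1)=1$.

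As in (a), functions $f\circ\theta$ approximate any constant value of $f$. Hence there are $\theta_0,\theta_1$ with
$$\beta'(f\circ\theta_0)<0<\beta'(f\circ\theta_1).$$
Both are time-one maps of invariant fields, so they are joined by a path $\theta_s$ of equivariant diffeomorphisms. For small $t>0$, the function $s\mapsto\beta(t f\circ\theta_s)$ is defined and continuous on $[0,1]$, with opposite signs at the endpoints. It has a zero, and (2) and (1) apply.

(c) The range of $A$ is the $L^2$-orthogonal complement of $\ker A$ in $\mathbf L$, since $A$ is symmetric of index zero. So we may take $E=\operatorname{span}(1_{U_1},\dots,1_{U_d})\cong\mathbb R^d$.

For $i\ge1$ put $Y_i=\chi_i\nabla f/|\nabla f|^2$. Here $\chi_i$ is an invariant cutoff, supported in $U_i\cap\{df\ne0\}$ and equal to $1$ near $Gx_i$. Let $\eta_e$ be the time-one map of $\sum_{i\geq1} e_iY_i$, and put $e_0=0$. There are $\delta>0$ and invariant open neighbourhoods $V_i\subset U_i$ of $x_i$ such that
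$$f\circ\eta_e=f+e_i\quad\text{on }V_i\qquad(0\le i\le d,\ |e|\le\delta).$$
Take $\delta$ so small that also $\beta(c+e)=e$ for $|e|\le\delta$.

Apply Lemma 1 with $U=\bigcup U_i$ and $V=\big(\bigcup V_i\big)\cap\{|f-c|<\varepsilon\}$. The resulting $\theta$ preserves each $U_i$. The functions $h_e=f\circ\eta_e\circ\theta$ depend continuously on $e$ and are uniformly bounded. Outside a set of $\nu$-measure less than $\varepsilon$, they differ from $c+\sum e_i1_{U_i}$ by at most $\varepsilon$. So $h_e\to c+e$ in $\mathbf L$ as $\varepsilon\to0$, uniformly for $|e|\le\delta$.

For small $\varepsilon$, the continuous map $e\mapsto e-\beta(h_e)$ therefore sends the closed $\delta$-ball to itself. Brouwer's theorem gives an $e$ with $\beta(h_e)=0$. Apply (2) and (1). ∎

If $c<0$, then $\ker A=0$ by the maximum principle. Thus (a) and (b) give
$$-1\in\mathcal S\Rightarrow\mathcal N\subset\mathcal S,\qquad\qquad 0\in\mathcal S\Rightarrow\mathcal Z_0\subset\mathcal S. \tag{3}$$

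## 4. Actions that are not warped

Let $n\ge3$, and put
$$a=\frac{4(n-1)}{n-2},\qquad q=\frac{n+2}{n-2},\qquad L_g=-a\Delta_g+\operatorname{scal}_g .$$
The metric $u^{4/(n-2)}g$ has scalar curvature $u^{-q}L_gu$. Fix a point $o\in M$. We avoid variational arguments because $G$ need not be unimodular.

**Lemma 5.** *For each invariant metric $g$ there is a unique pair $(u_g,\lambda_g)\in C^\infty_G\times\mathbb R$ with $u_g>0$, $u_g(o)=1$ and $L_gu_g=\lambda_gu_g$. The map*
$$\mathbf W\times\mathbb R\to\mathbf L\times\mathbb R,\qquad (v,\mu)\mapsto\big((L_g-\lambda_g)v+\mu u_g,\ v(o)\big) \tag{4}$$
*is an isomorphism. The pair varies continuously along smooth paths of invariant metrics. If $\operatorname{scal}_g\ge0$ and $\operatorname{scal}_g\not\equiv0$, then $\lambda_g>0$.*

*Proof.* Let $b$ be a constant with $\operatorname{scal}_g+b>0$. Then $L_g+b$ is injective, hence invertible. Its inverse is compact on $C(X)$. By the strong maximum principle, the inverse sends nonzero nonnegative functions to strictly positive ones. The Krein–Rutman theorem [KR] says that such an operator has a strictly positive eigenfunction with positive eigenvalue. This gives $(u_g,\lambda_g)$.

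For $w\in C^\infty_G$ we have
$$(L_g-\lambda_g)(u_gw)=-a\,u_g\big(\Delta w+2\langle\nabla\log u_g,\nabla w\rangle\big).$$
The right side is $\ge0$ at a maximum of $w$ and $\le0$ at a minimum. It vanishes identically only for constant $w$. This proves uniqueness of the pair and injectivity of (4). As (4) has index zero, it is an isomorphism. Continuity follows from the implicit function theorem and uniqueness.

Finally, suppose $\operatorname{scal}_g\ge0\geq\lambda_g$. Then $a\Delta u_g=(\operatorname{scal}_g-\lambda_g)u_g\ge0$. So $u_g$ is constant and $\operatorname{scal}_g\equiv\lambda_g=0$. ∎

**Lemma 6.** *If there are invariant metrics with $\lambda_{g_0}<0<\lambda_{g_1}$, then $\mathcal S=C^\infty_G$.*

*Proof.* Let $g_t=(1-t)g_0+tg_1$, and write $L_t,u_t,\lambda_t$ for the associated objects. Given $f\in C^\infty_G$, consider the equations
$$(L_t-\lambda_t)u+\mu u=\varepsilon fu^q,\qquad u(o)=1,$$
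for $u\in\mathbf W$, $u>0$, and $\mu\in\mathbb R$. At $\varepsilon=0$ they have the solution $(u_t,0)$, where the linearization is (4).

Apply the implicit function theorem along the compact interval $[0,1]$. For small $\varepsilon>0$ it gives solutions $(u_{t,\varepsilon},\mu_{t,\varepsilon})$, continuous in $t$, with $\mu_{t,\varepsilon}\to0$ uniformly as $\varepsilon\to0$. So for small $\varepsilon$, the function $\lambda_t-\mu_{t,\varepsilon}$ has opposite signs at $t=0$ and $t=1$. At a zero of this function, $L_tu=\varepsilon fu^q$. Hence $\varepsilon f\in\mathcal S$, and $f\in\mathcal S$. ∎

**Lemma 7.** *If the action is not warped, then $\lambda_g<0$ for some invariant $g$.*

*Proof.* Choose an invariant metric that equals $dx_1^2+\dots+dx_k^2+g_P$ on a principal tube $Q\times P$. Here $Q=(-1,1)^k$, and $g_P$ is any invariant metric on $P$.

The bundle $\ker dx_1$ has an invariant orthogonal splitting $E_1\oplus E_2$ with ranks $d_1,d_2\ge1$. For $k=1$ this is reducibility of the isotropy representation. For $k\ge2$ take $E_1=\mathbb R\partial_2$, so that $d_2=n-2$. Let $h_i$ be the metric on $E_i$.

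Fix $0\ne\chi\in C_c^\infty(Q)$ and put $\tau=\chi(x)\sin\omega x_1$. Replace the metric on the tube by
$$g=dx_1^2+e^{2\tau/d_1}h_1+e^{-2\tau/d_2}h_2 .$$
If $\Sigma$ is a level set of $x_1$ and $S$ is its shape operator, then
$$\operatorname{scal}_g=\operatorname{scal}_\Sigma-2\partial_1\operatorname{tr}S-(\operatorname{tr}S)^2-|S|^2 .$$
Here $\operatorname{tr}S=0$ and $|S|^2=(d_1^{-1}+d_2^{-1})(\partial_1\tau)^2$. The invariant function $\operatorname{scal}_\Sigma$ involves no $x_1$-derivatives, so it is bounded independently of $\omega$. Fix $\eta\in C_c^\infty(Q)$ equal to $1$ near $\operatorname{supp}\chi$. Since $\int_Q(\partial_1\tau)^2dx\to\infty$,
$$I_\omega:=\int_Q\big(a|\nabla\eta|_g^2+\operatorname{scal}_g\eta^2\big)\,dx\longrightarrow-\infty\qquad(\omega\to\infty).$$

The volume density is unchanged, and $Q$ remains orthogonal to $P$. So $\Delta_gu=\sum_{i,j\le k}\partial_i(g^{ij}\partial_ju)$ for invariant $u$. Multiply $L_gu_g=\lambda_gu_g$ by $\eta^2/u_g$ and integrate over $Q$. This gives
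$$\lambda_g\int_Q\eta^2dx=I_\omega-a\int_Q|\nabla\eta-\eta\nabla\log u_g|_g^2\,dx\le I_\omega .$$
So $\lambda_g<0$ for large $\omega$. ∎

**Proof of Theorem A(1).** Take $g$ from Lemma 7. For small $\varepsilon$ and large $K$, the functions $\varepsilon u_g$ and $Ku_g$ are a subsolution and a supersolution of $L_gu=-u^q$. Choose $b$ so that $\operatorname{scal}_g+b>0$ and $s\mapsto bs-s^q$ is increasing on $[0,K\max u_g]$. The invariant functions
$$v_0=\varepsilon u_g,\qquad v_{i+1}=(L_g+b)^{-1}(bv_i-v_i^q)$$
increase and stay below $Ku_g$. By compactness they converge uniformly to a positive solution. So $-1\in\mathcal S$, and $\mathcal N\subset\mathcal S$ by (3).

If $\mathcal S$ contains a nonzero nonnegative function, Lemmas 5 and 6 give $\mathcal S=\mathcal P$. Otherwise $\mathcal S$ is $\mathcal Z$ or $\mathcal N$, according as $0\in\mathcal S$ or not. ∎

## 5. Warped actions

Let the action be warped, put $m=n-1\ge2$, and let $g$ be any invariant metric. The space $X$ is a circle or a compact interval, and the non-principal orbits lie over its endpoints. If $K\supset H$ is an isotropy group, then $\mathfrak k/\mathfrak h$ is an $H$-submodule of $\mathfrak g/\mathfrak h$. So every orbit is a hypersurface or a pole, and there are at most two poles.

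Let $\gamma:\mathbb R\to M$ be a unit-speed geodesic orthogonal to a principal orbit at a point $x$ with isotropy $H$. It is fixed pointwise by $H$ and is orthogonal to every orbit it meets. Taking shortest geodesics from $G^0x$ shows that $G^0\gamma(\mathbb R)=M$. By irreducibility, the surjection $\Psi:\mathbb R\times P\to M$, $\Psi(r,yH)=y\gamma(r)$, satisfies
$$\Psi^*g=dr^2+\phi(r)^2g_P,$$
where $\phi\ge0$ vanishes exactly at poles. Where $\phi>0$, the map $\Psi$ is a local diffeomorphism and
$$\operatorname{scal}_g=\frac{\rho-m(m-1)\phi'^2}{\phi^2}-2m\frac{\phi''}{\phi}. \tag{5}$$

Let $\Gamma$ be the group of all $w\in G$ such that $w\gamma=\gamma\circ\sigma$ for some isometry $\sigma$ of $\mathbb R$. If $w\gamma(r)=\gamma(r')$ and $\phi(r)>0$, then $w\in\Gamma$, because $w$ maps unit normals to unit normals.

Put $\delta(w)=|\det\operatorname{Ad}_w|$, so that $G$ is unimodular exactly when $\delta\equiv1$. For $w$ and $\sigma$ as above,
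$$\phi\circ\sigma=\delta(w)^{-1/m}\phi. \tag{6}$$
Indeed, let $|\xi|$ be the $g_P$-norm of the class of $\xi\in\mathfrak g$ in $\mathfrak g/\mathfrak h$. Comparing lengths of Killing fields gives $\phi(r)|\xi|=\phi(\sigma r)|\operatorname{Ad}_w\xi|$. So $\operatorname{Ad}_w$ preserves $\mathfrak h$ and acts on $\mathfrak g/\mathfrak h$ as a similarity. Its determinant on $\mathfrak h$ is $\pm1$, since it comes from an automorphism of the compact group $H^0$. The similarity ratio is therefore $\delta(w)^{1/m}$, which proves (6).

We now construct an invariant metric $\hat g$ of constant scalar curvature conformal to $g$.

**Case I: no pole, $G$ unimodular.** By (6), $\phi$ descends to a smooth positive invariant function on $M$. The metric $\hat g=\phi^{-2}g$ is locally the product $dt^2+g_P$, with scalar curvature $\rho$.

**Case II: no pole, $G$ not unimodular.** The functional $\operatorname{tr}\circ\operatorname{ad}$ is $H$-invariant and vanishes on $\mathfrak h$. By irreducibility it is zero, so $\delta=1$ on $G^0$. Also $G=G^0\Gamma$, because $G^0\gamma(\mathbb R)=M$. Thus $\delta(w)\ne1$ for some $w\in\Gamma$.

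By (6), the corresponding $\sigma$ has no fixed point, so it is a translation. After reversing $r$ if necessary, $\phi$ grows exponentially at $+\infty$ and decays at $-\infty$. By (6) again, no element of $\Gamma$ induces a reflection. The scalar curvature $\rho\phi^{-2}$ of the orbits is $\sigma$-invariant, so $\rho=0$.

Put $t(r)=\int_r^\infty ds/\phi(s)$. By (6), $t\phi$ descends to a smooth positive invariant function on $M$. The metric $\hat g=(t\phi)^{-2}g$ is locally $t^{-2}(dt^2+g_P)$, with scalar curvature $-n(n-1)$.

**Case III: at least one pole.** Parametrize $\gamma$ so that $\gamma(0)$ lies in a pole and $\gamma$ identifies $[0,\ell]$ with $X$. At a point of a pole, the isotropy group is transitive on the unit tangent sphere. So small distance spheres are components of principal orbits, and they are round by irreducibility. In particular $\rho>0$. Normalize $g_P$ to have curvature $1$.

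At a pole, smoothness of $g$ means that $\phi|_{[0,\ell]}$ extends to a smooth odd function about that endpoint, with $|\phi'|=1$ there. If the orbit over $\ell$ is a hypersurface, an element of its compact isotropy group reverses $\gamma$. Then $\phi$ is even about $\ell$, by (6).

Let $r_1=\ell$ if there is one pole, and $r_1=\ell/2$ if there are two. Put
$$t(r)=\int_{r_1}^r\frac{ds}{\phi(s)},\qquad \vartheta=2\arctan e^t .$$
Near $r=0$, the function $t-\log r$ is smooth and even. Hence $\phi\cosh t$ is smooth, even and positive there. The same holds at a second pole. It also holds at a hypersurface end, about which $t$ is odd. So $\phi\cosh t$ is a smooth positive invariant function on $M$, and
$$\hat g=(\phi\cosh t)^{-2}g=d\vartheta^2+\sin^2\vartheta\,g_P$$
has constant curvature $1$. By Myers' theorem $M$ is compact, and hence so is $G$.

With one pole, $\vartheta$ ranges over $[0,\pi/2]$. With two poles it ranges over $[0,\pi]$. In that case the complement $(0,\ell)\times P$ of the poles is connected. So $P$ is connected, and $(M,\hat g)$ is the unit sphere with the latitudes as orbits.

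For $\hat g$ we have $A=(n-1)(\Delta+n)$. If $\zeta(\vartheta)\in\ker A$, the weighted Wronskian $\sin^m\vartheta\,(\zeta'\cos\vartheta+\zeta\sin\vartheta)$ is constant and vanishes at $\vartheta=0$. So $\zeta$ is a multiple of $\cos\vartheta$. With one pole, invariance also requires $\zeta'(\pi/2)=0$. Therefore
$$\ker A=0\ \text{ for one pole},\qquad\ker A=\mathbb R\cos\vartheta\ \text{ for two poles}. \tag{7}$$

**Proof of Theorem A(2) with at most one pole.** The sign of $\operatorname{scal}_{\hat g}$ depends only on the action. So Lemma 3 shows that $\mathcal S$ is contained in the stated class. If the sign is negative or zero, (3) gives equality. If there is one pole, (7) and Proposition 4(a) give equality.

There remains Case I with $\rho>0$. Rescale $\hat g$ by a constant $s>0$ on the line field normal to the orbits. The resulting invariant metric is locally $s\,dt^2+g_P$ and still has scalar curvature $\rho$. On invariant functions its operator $A$ is
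$$(n-1)s^{-1}\Delta_{\hat g}+\rho .$$
Since $\Delta_{\hat g}$ has compact resolvent on $\mathbf L$, this operator is injective for all but countably many $s$. Proposition 4(a) gives $\mathcal P_+\subset\mathcal S$. ∎

## 6. The sphere with two poles

The next proposition completes Theorem A(2).

**Proposition 8.** *For a warped action with two poles, and for $SO(2)$ or $O(2)$ acting on $S^2$ and fixing both poles, $\mathcal S=\mathcal R$.*

*Proof of necessity.* In geodesic polar coordinates, any invariant metric is $dr^2+\phi^2g_{S^m}$ on $[0,\ell]$, where $m=n-1\geq1$ and
$$\phi(0)=\phi(\ell)=0,\qquad\phi'(0)=1,\qquad\phi'(\ell)=-1 .$$
Let $f(r)$ be its scalar curvature. Define a multiple of the Hawking mass, and a correction of it, by
$$\mu=\phi^{m-1}(1-\phi'^2),\qquad \mathcal E=\mu-\frac{f\phi^n}{mn}.$$
Both vanish at $0$ and $\ell$. Formula (5) with $\rho=m(m-1)$ gives
$$\mu'=\frac{f\phi^m\phi'}{m},\qquad \mathcal E'=-\frac{f'\phi^n}{mn}.$$

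Suppose that $f_+$ is monotone. Reversing $r$ if necessary, assume that it is nonincreasing. Let $r_0$ be the first point where $f\le0$, and put $r_0=\ell$ if there is none. Then $f'\le0$ on $[0,r_0)$ and $f\le0$ on $(r_0,\ell]$.

On any interval $(r_2,\ell]\subset[r_0,\ell]$ where $\phi'<0$, we have $\mu'\ge0$. Hence $\mu\le0$ there, and so $\phi'\le-1$. By continuity, these last two inequalities hold on all of $[r_0,\ell]$. In particular $r_0>0$, and so $f(0)>0$.

Either $f$ or $\phi$ vanishes at $r_0$. Thus $\mathcal E(r_0)=\mu(r_0)\le0=\mathcal E(0)$. But $\mathcal E'\ge0$ on $[0,r_0]$, so $\mathcal E'$ vanishes and $f$ is constant there. Then $f(r_0)>0$, so $r_0=\ell$ and $f$ is a positive constant.

*Proof of sufficiency.* Round metrics realize the positive constants. Suppose that $f_+$ is not monotone. There are $\vartheta_1<\vartheta_2<\vartheta_3$ such that $f_+(\vartheta_2)$ is strictly greater than both $f_+(\vartheta_1)$ and $f_+(\vartheta_3)$, or strictly less than both. In either case there is an open interval of positive values that $f$ takes both in $(\vartheta_1,\vartheta_2)$ and in $(\vartheta_2,\vartheta_3)$. By Sard's theorem one of them is a regular value. By (1) we may assume that it equals $n(n-1)$.

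Apply Proposition 4(c) to the invariant unit round metric, with
$$U_0=\{\vartheta>\vartheta_2\},\qquad U_1=\{\vartheta<\vartheta_2\}.$$
The kernel of $A$ is spanned by $\cos\vartheta$, also when $n=2$. Moreover
$$\int_{U_1}\cos\vartheta=\tfrac1n\operatorname{vol}(S^{n-1})\sin^n\vartheta_2\ne0 .$$
Hence $f\in\mathcal S$. ∎

## 7. Surfaces

**Proof of Theorem A(3).** Let $g$ be invariant. Let $\widetilde G$ be the group of all lifts of the transformations in $G$ to the universal cover $\widetilde M$. By uniformization, $(\widetilde M,\tilde g)$ is conformal to the disc, the plane or the sphere. In each case $\widetilde G$ preserves a complete conformal metric of constant curvature.

- On the disc, every conformal automorphism preserves the hyperbolic metric.
- On the plane, conformal automorphisms are similarities. One with ratio different from $1$ has a fixed point, at which it cannot preserve $\tilde g$.
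- On the sphere, $\operatorname{Isom}(\tilde g)$ is a compact group of Möbius transformations. It fixes a point of hyperbolic $3$-space, so it preserves a round conformal metric.

Thus $g$ is conformal to an invariant metric of curvature $\kappa\in\{-1,0,1\}$. Any two invariant metrics are bi-Lipschitz, since $X$ is compact. No two of the three model surfaces are bi-Lipschitz, so $\kappa$ is independent of $g$. Lemma 3 and (3) settle the case $\kappa\le0$. For $\kappa=1$, Lemma 3 gives $\mathcal S\subset\mathcal P_+$.

Let $\kappa=1$, so that $A=\Delta+2$. On $\mathbb{RP}^2$ its kernel is zero. On $S^2$ its kernel consists of the invariant linear functions. If the kernel is zero, Proposition 4(a) gives $\mathcal S=\mathcal P_+$. Otherwise $G$ acts through a closed subgroup of the group $O(2)$ that fixes two antipodal points. If this subgroup is infinite, Proposition 8 applies.

Suppose that it is finite, and let $\zeta_1,\dots,\zeta_d$ be a basis of $\ker A$. Positive constants are realized, so let $f\in\mathcal P_+$ be nonconstant. The nonempty open set $\{f>0,\ df\ne0\}$ contains a principal point. Rescale $f$ so that it equals $2$ there. On the level curve through this point, choose nearby points $x_0,\dots,x_d$ in distinct principal orbits.

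The determinant $\det(\zeta_j(y_i))_{1\le i,j\le d}$ is a nonzero real-analytic function on $(S^2)^d$. The points $x_i$ can be moved slightly and independently by an equivariant diffeomorphism. So by (1) we may assume that the determinant is nonzero at $(x_1,\dots,x_d)$.

For $i\ge1$, let $U_i$ be the union of the translates of a small disc centred at $x_i$. Let $U_0$ be the complement of the closures of these sets; it is connected. For small discs all hypotheses of Proposition 4(c) hold, so $f\in\mathcal S$. ∎

## 8. Noncompact orbit spaces

Now let $X$ be noncompact. Choose a compact exhaustion $\emptyset=C_0\subset C_1\subset\cdots$ with $C_j\subset\operatorname{int}C_{j+1}$, such that no component of $X\setminus C_j$ is relatively compact. It is obtained in the usual way, by adding to each compact set the relatively compact components of its complement. Put $M_j=\pi^{-1}(C_j\setminus C_{j-1})$.

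The next lemma is a measure-theoretic form of the compression of open manifolds familiar from Gromov's h-principle.

**Lemma 9.** *Let $\nu$ be an absolutely continuous measure on $M$ that is finite over compact subsets of $X$. Given numbers $\varepsilon_j>0$, there is an equivariant open embedding $\psi:M\to M$ with $\nu(\psi(M_j))<\varepsilon_j$ for all $j\ge1$.*

*Proof.* Put
$$U_j=\pi^{-1}(\operatorname{int}C_{j+1}\setminus C_{j-1}),\qquad V_j=\pi^{-1}(\operatorname{int}C_{j+1}\setminus C_j),$$
so that $M_j=U_j\setminus V_j$. Every component of $\pi(U_j)$ meets $\pi(V_j)$. Otherwise it would lie in $C_j$ and be open and closed in $X\setminus C_{j-1}$, contrary to the choice of exhaustion.

Start with $\psi_0=\mathrm{id}$. Given an equivariant diffeomorphism $\psi_{j-1}$, apply Lemma 1 to $V_j\subset U_j$ and the measure $D\mapsto\nu(\psi_{j-1}(D))$. This gives $\theta_j$ such that $\psi_j=\psi_{j-1}\circ\theta_j^{-1}$ satisfies $\nu(\psi_j(M_j))<\varepsilon_j$.

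Each $\theta_i$ is the identity over $C_{i-1}$. So $\psi_i=\psi_j$ over $C_j$ for all $i\ge j$. The limit $\psi$ is therefore an injective equivariant local diffeomorphism with the required property. ∎

**Proof of Theorem B.** Fix an invariant metric $g$, with scalar curvature $R$, and fix $f\in C^\infty_G$.

*Step 1: a weighted estimate.* Choose open sets $B_j\Subset M$ with $\pi(B_j)\supset C_j$. Let $c_j=c(B_j,C_j)>0$ be the constants from Lemma 2. The measure
$$\nu=\sum_{j\ge1}2^{j(p-1)}c_j^p\,\operatorname{vol}|_{B_j\cap M_j}$$
is finite over compact subsets of $X$. For bounded invariant $h$ supported over a compact set, Lemma 2 and Jensen's inequality give
$$\sup|Jh|\le\sum_jc_j\|h\|_{L^p(B_j\cap M_j)}\le\|h\|_{L^p(\nu)}. \tag{8}$$
For invariant functions, convergence in $L^p(\nu)$ implies convergence in $L^p_{\rm loc}$. So by density $J$ extends to all invariant $h\in L^p(\nu)$. The function $Jh$ is continuous and invariant, satisfies (8), and solves $(1-\Delta)Jh=h$ distributionally.

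*Step 2: compression.* The function $f$ is bounded on each $M_j$. Given $\varepsilon>0$, apply Lemma 9 to the measure $(1+|R|)^p\nu$, with
$$\varepsilon_j=2^{-j}\varepsilon^p\big(1+\sup\nolimits_{M_j}|f|\big)^{-p}.$$
Let $\Omega=\psi(M)$. Let $F=f\circ\psi^{-1}$ on $\Omega$, extended by zero. Then the invariant function $w=1_\Omega(1+|R|)(1+|F|)$ satisfies $\|w\|_{L^p(\nu)}\le\varepsilon$.

*Step 3: contraction.* For continuous invariant $v$ with $\sup|v|\le\frac12$, put
$$N(v)=\begin{cases}1_\Omega\big[v+a^{-1}\big(F(1+v)^q-R(1+v)\big)\big],&n\ge3,\\[2pt] 1_\Omega\big[v+\tfrac12(Fe^{2v}-R)\big],&n=2,\end{cases}$$
with $a$ and $q$ as in Section 4. There is a constant $C$, depending only on $n$, such that
$$|N(v)|\le Cw,\qquad|N(v_1)-N(v_2)|\le Cw\,|v_1-v_2| .$$
Choose $\varepsilon\le1/(2C)$ in Step 2. By (8), $J\circ N$ is a contraction of the complete metric space of these $v$ into itself.

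Its fixed point solves $(1-\Delta)v=N(v)$, so it is smooth on $\Omega$. There the equation says that the invariant metric
$$g'=(1+v)^{4/(n-2)}g\quad(n\ge3),\qquad g'=e^{2v}g\quad(n=2)$$
has scalar curvature $F$. Hence $\psi^*g'$ is a smooth invariant metric on $M$ with scalar curvature $f$. ∎
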